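\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\def\lam{\lambda}
\def\eps{\varepsilon}
\def\HS{{\mathrm{HS}}}
\def\sM{\mathcal M}
\def\sP{\mathcal P}
\def\mom#1{|\!|\!|#1|\!|\!|_q}

\begin{document}

\title{Wave propagation on infinite finitely ramified fractals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how fast a quantum wave packet spreads on an infinite finitely ramified self-similar fractal with equal weights. Averaged over the starting point, the $q$-th moment of the volume reached by time $T$ is, for $0<q<1$ and up to a factor $T^{o(1)}$, the sum of the $(1-q)$-th powers of the masses that the density of states gives to intervals of length $1/T$. This holds for Laplacians on blow-ups, including those of all nested fractals, and for self-similar lattices with arbitrary hopping terms and potentials. It requires no symmetry, no spectral decimation and no knowledge of the spectral type. On lattices, the mean volume grows with the box dimension of the spectrum as its exponent. For the Sierpi\'nski gasket lattice we compute the exponents of all moments.
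\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The spectrum of the Laplacian on an infinite fractal is known in detail when spectral decimation applies. Teplyaev \cite{Te} proved that the infinite Sierpi\'nski gasket has a basis of compactly supported eigenfunctions, and Strichartz and Teplyaev \cite{ST} found the spectral resolution on infinite Sierpi\'nski fractafolds. For general finitely ramified fractals Sabot \cite{Sa} expressed the density of states through a rational map in several variables. One purpose of a spectral resolution is to solve the Schr\"odinger equation, and this leads to two problems:
\begin{itemize}
\item[(a)] Find the rate at which waves spread on the infinite Sierpi\'nski gasket;
\item[(b)] Find the spectral quantity that governs this rate on a general finitely ramified fractal.
\end{itemize}
The spectral type does not answer them. The lower bounds of Guarneri and his successors \cite{Gu,La,BGT} are most effective for continuous spectral measures, while the gasket has none. Even (a) has been disputed. A photonic experiment \cite{Xu} reported a mean square displacement of order $t^{1.58}$, and the simulations in \cite{RF} gave about $t^{0.73}$.

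In this paper we solve both problems for moments averaged over the starting point. Let $\sM_q(T)$ be the $q$-th moment of the volume that separates a particle from its starting point, averaged over that point and over $|t|\le T$. Let $\nu$ be the density of states. Our main result, Theorem~\ref{main}, says that
\begin{equation}\label{law}
\sM_q(T)=T^{o(1)}\;T\int\nu\big([\lam-\tfrac1T,\lam+\tfrac1T]\big)^{1-q}\,d\lam,\qquad 0<q<1,
\end{equation}
with an energy cutoff on both sides when the operator is unbounded. In terms of the generalized dimensions of $\nu$, the growth exponent is $qD_\nu(1-q)$. The theorem assumes only a hierarchy of cells that have boundedly many shapes on each level and are attached to each other through boundedly many points.

Section~\ref{sec-ss} applies this to Laplacians on blow-ups and to self-similar lattices. For lattices we also obtain the endpoint $q=1$: the mean volume $\sM_1(T)$ is, up to $T^{o(1)}$, the number of intervals of length $1/T$ needed to cover the spectrum. In Section~\ref{sec-sg} we solve (a) for moments of every order. The moment of order $\alpha$ of the Euclidean displacement has exponent $\max(\beta,0)$, where
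\[
\sP(\beta)=\log3-\alpha\log2
\]
and $\sP$ is the pressure of the polynomial $z(5-z)$. For $\alpha=2$ the numerical value is about $0.78$.

The formula \eqref{law} was proposed for quasiperiodic chains by Pi\'echon \cite{Pi}, and for Jacobi matrices of Julia sets by Mantica \cite{Ma}. For the latter it was proved by Guarneri and Schulz-Baldes \cite{GSB} and by Barbaroux and Schulz-Baldes \cite{BSB}; there the density of states is itself the spectral measure of the initial state. Bellissard, Guarneri and Schulz-Baldes \cite{BGS} proved the lower bound for Harper's operator at Roth frequencies, using its phase space symmetry. The exponent of the fastest part of the wave packet is known for the Fibonacci Hamiltonian \cite{DGY}. For the gasket, a heuristic relation between transport and level spacings appears in \cite{RF}. We know of no earlier rigorous determination of transport exponents for such fractals.

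The difficult half of \eqref{law} is the lower bound. It is false for general homogeneous operators: the Anderson model has a spread out density of states and may have no transport. We must therefore exclude the possibility that identical cells carry localized states whose energies are made different by their surroundings. The surroundings of a cell act through an operator of bounded rank. We show that, if there is no transport, this operator can affect only boundedly many subcells. Then each level of the hierarchy creates only boundedly many new energies in a given window, and $\nu$ is nearly atomic there (Proposition~\ref{key}). We borrow Guarneri's counting argument \cite{Gu} in Lemma~\ref{atoms}. The passage between time and energy averages in Lemma~\ref{planch} is standard (see \cite{KKL}).

All our results concern averages over the starting point. They do not cover infinitely ramified fractals such as the Sierpi\'nski carpet, and we treat $q>1$ only on the gasket.

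\section{Set-up results}

\subsection{Hierarchies of cells}
Let $H$ be a self-adjoint operator on $L^2(X,\mu)$. For each $n\ge0$ let $X$ be partitioned, up to null sets, into \emph{$n$-cells}, each contained in an $(n+1)$-cell called its parent. On the $n$-cells there is a reflexive and symmetric relation of being \emph{neighbors}. We write $\widetilde B$ for the union of the neighbors of a cell $B$, and $1_B$ for multiplication by the indicator of $B$.

Fix an $M$-cell $\Omega_M$ for each $M$. All limits $\lim_M$ are taken along a fixed free ultrafilter. The \emph{density} of a set $Y$ is $\lim_M\mu(Y\cap\Omega_M)/\mu(\Omega_M)$. We assume that there are numbers $v_n$ and $a\ge2$ with the following properties.
\begin{itemize}
\item[(H1)] $v_0=1$, $2v_n\le v_{n+1}\le av_n$, and each $n$-cell has measure between $v_n/a$ and $av_n$.
\item[(H2)] Each cell has at most $a$ neighbors. Two $n$-cells with a common neighbor have neighboring parents. For $j\le n$, at most $a$ of the $j$-cells in an $n$-cell $Q$ have a neighbor outside $Q$.
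\item[(H3)] The $n$-cells are divided into \emph{types}, and the cells of each type cover a set of density at least $1/a$. If $Q,Q'$ have the same type, there is a measure preserving bijection $Q\to Q'$ that takes subcells onto subcells and neighboring subcells to neighboring subcells. The partial isometry $J$ that it induces on $L^2(X)$ satisfies
\[
\operatorname{rank}\big((H-z)^{-1}J-J(H-z)^{-1}\big)\le a\qquad(z\notin\mathbb R).
\]
This includes the case $Q=Q'$, $J=1_Q$.
\item[(H4)] $\|(H-i)^{-1}1_B\|_\HS\le a$ for each $0$-cell $B$.
\end{itemize}

\subsection{Blow-ups and self-similar lattices}
Let $\mathcal K$ be a connected post-critically finite self-similar set with contractions $F_1,\dots,F_N$ and finite boundary $V_0$. We assume, as in \cite{Sa}, that each point of $V_0$ is fixed by some $F_k$ and lies in no other $F_l\mathcal K$. All nested fractals are of this kind \cite{Li,Ki}.

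\begin{example}\label{ex-c}\normalfont
Give $\mathcal K$ the measure with weights $1/N$ and a regular self-similar energy with equal resistance factors $r<1$. A sequence $\omega\in\{1,\dots,N\}^{\mathbb N}$ defines the blow-up $X=\bigcup_nF_{\omega_1}^{-1}\cdots F_{\omega_n}^{-1}\mathcal K$ and its Laplacian $H=-\Delta\ge0$ (see \cite{St,Sa}). The $n$-cells are the copies of $\mathcal K$ of measure $v_n=N^n$, and two of them are neighbors if they intersect.

A point lies in at most $N$ cells of one level, and no $n$-cell contains two boundary points of its parent. This gives (H2). There is one type on each level. A Dirichlet condition on the boundary of a cell separates it from its complement and changes the resolvent by rank at most $\#V_0$. This gives (H3). Together with the eigenvalue asymptotics of \cite{KL} it also gives (H4).
\end{example}

\begin{example}\label{ex-d}\normalfont
Let $X_0$ be a finite connected graph containing $V_0$ and at least one other vertex. Glue $N$ copies of $X_n$ by the rule that defines $\mathcal K$ to obtain $X_{n+1}$. A sequence $\omega$ defines a \emph{self-similar lattice} $X=\bigcup X_n$ with counting measure \cite{Sa}. Let $H$ be the sum, over the copies of $X_0$, of a fixed Hermitian matrix supported on the diagonal and the edges of $X_0$.

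The $n$-cells are the copies of $X_n$, with each junction vertex assigned to the first of the copies glued there. Two cells are neighbors if the copies intersect. The type of a cell is the list of the gluings in which its boundary vertices take part. There are finitely many lists, and the list of a cell is determined by the positions of its ancestors in their parents. For almost every $\omega$, therefore, only lists of positive probability occur, and their densities are bounded below independently of $n$. We fix such an $\omega$. The operator $HJ-JH$ involves only boundary vertices and vertices adjacent to them, so (H1)--(H4) hold.
\end{example}

\subsection{Density of states and moments}
For a bounded operator $A$ put
\[
\|A\|_2^2=\lim_M\frac{\|A1_{\Omega_M}\|_\HS^2}{\mu(\Omega_M)}.
\]
The \emph{density of states} is the measure $\nu$ with $\int|\varphi|^2d\nu=\|\varphi(H)\|_2^2$ for continuous $\varphi=O(x^{-2})$. By (H4), $\int(1+x^2)^{-1}d\nu<\infty$. We assume $\nu\neq0$. For an interval $I$ and $0<q<1$ let
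\[
Z_q(\eps;I)=\frac1\eps\int_I\nu([\lam-\eps,\lam+\eps])^{1-q}\,d\lam .
\]
Clearly $Z_q(\eps/K;I)\le KZ_q(\eps;I)$ for $K\ge1$.

Let $V(x,x')=v_n$, where $n$ is the lowest level on which $x$ and $x'$ lie in neighboring cells. This is the volume that separates the two points. On the gasket lattice $V(x,x')\asymp(1+|x-x'|)^{\log3/\log2}$. Let $A^{\le n}=\sum1_BA1_{B'}$, summed over pairs of neighboring $n$-cells, and let $A^{>n}=A-A^{\le n}$. Then $\|A^{\le n}\|\le a\|A\|$ and $\|A^{>n}\|_2\le\|A\|_2$. Define the seminorm
\[
\mom{A}^2=\sum_{n\ge0}v_n^q\,\|A^{>n}\|_2^2 .
\]

Fix an energy cutoff $g\in C_c^\infty(\mathbb R)$ with $0\le g\le1$. For lattices we always take $g=1$ near the spectrum. Let $W_t=e^{-itH}g(H)$. The quantity $\|W_t^{>n}\|_2^2$ is the mass that is found at volume distance greater than $v_n$ at time $t$, averaged over the starting point. So the $q$-th moment of $V$ and its time average are
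\begin{equation}\label{moment}
M_q(t)=\|W_t\|_2^2+\sum_{n\ge0}(v_{n+1}^q-v_n^q)\|W_t^{>n}\|_2^2,\qquad
\sM_q(T)=\frac1{2T}\int_{-T}^TM_q(t)\,dt .
\end{equation}
By (H1), $M_q(t)\asymp\|g(H)\|_2^2+\mom{W_t}^2$.

On a lattice, $M_q(t)$ is the mean over $x$ of $\sum_{x'}V(x,x')^q|e^{-itH}(x',x)|^2$. By (H2), $V$ is at most a power of the graph distance. The Taylor series of $e^{-itH}$ then gives, for some $\kappa>0$,
\begin{equation}\label{speed}
M_{q'}(t)\le C(1+|t|)^{\kappa(q'-q)}M_q(t)\qquad(0\le q\le q').
\end{equation}

\subsection{Commutators and time averages}
We write $\varphi_{\lam,y}(x)=\varphi((x-\lam)/y)$, and
\[
D(\varphi)=\sup_J\|\varphi(H)J-J\varphi(H)\|_\HS,
\]
with the supremum over all $J$ in (H3). Note that $D(\varphi\psi)\le\|\varphi\|_\infty D(\psi)+\|\psi\|_\infty D(\varphi)$.

\begin{lemma}\label{comm}
If $\varphi$ is a rational function of degree $d$ that is bounded on $\mathbb R$, then $\varphi(H)J-J\varphi(H)$ has rank at most $ad$. If $\varphi\in C_c^\infty$, then $D(\varphi_{\lam,y})\le C_\varphi$ for all $\lam$ and $y$, and $D(e^{-itx}\varphi(x))\le C_\varphi(1+|t|)^2$.
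\end{lemma}
\begin{proof}
A bounded rational function is a product of $d$ factors $b+b'/(x-z)$ with $z\notin\mathbb R$, and the ranks add. For $\varphi\in C_c^\infty$ expand $\varphi=\sum c_k\zeta^k$, where $\zeta=(x-i)/(x+i)$. The first statement gives $D(\zeta^k_{\lam,y})\le2\sqrt{a|k|}$. The sum $\sum|k|^{1/2}|c_k|$ is controlled by the $C^2$ norm of $\varphi$ as a function on the circle.
\end{proof}

We have $\|\varphi(H)J\|_\HS=\|\varphi(H)1_{Q'}\|_\HS$ and, by normality, $\|J\varphi(H)\|_\HS=\|\varphi(H)1_Q\|_\HS$. Hence
\begin{equation}\label{same}
\|\varphi(H)1_{Q'}\|_\HS\le\|\varphi(H)1_Q\|_\HS+D(\varphi)\qquad\text{if $Q,Q'$ have the same type.}
\end{equation}
Taking $J=1_Q$ gives $\|1_{Q^c}\varphi(H)1_Q\|_\HS\le D(\varphi)$, so
\begin{equation}\label{far}
\|\varphi(H)^{>n}\|_2^2\le\min\big(\|\varphi(H)\|_2^2,\ aD(\varphi)^2/v_n\big).
\end{equation}
Summing two geometric series, we obtain
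\begin{equation}\label{interp}
\mom{\varphi(H)}^2\le C\,\|\varphi(H)\|_2^{2(1-q)}D(\varphi)^{2q}\qquad(0<q<1).
\end{equation}

\begin{lemma}\label{planch}
Let $\varphi(x)=\int\hat\varphi(s)e^{-isx}ds$ with $\hat\varphi\in L^1\cap L^2$, and let $f\in C_c^\infty$. Then
\[
\int\mom{\varphi_{\lam,y}(H)f(H)}^2\,\frac{d\lam}y=2\pi\int|\hat\varphi(s)|^2\,\mom{e^{-isH/y}f(H)}^2\,ds .
\]
\end{lemma}
\begin{proof}
Apply Plancherel's theorem with values in the Hilbert space defined by the seminorm $\|A^{>n}\|_2$, and sum over $n$.
\end{proof}

\begin{lemma}\label{time}
Let $0<q<1$, or let $q>0$ and $X$ be a lattice. Let $\varphi=O(x^{-2})$ be a rational function without real poles, and let $0<\delta<1$. Then, for $T^{\delta-1}\le y\le1$,
\[
\int\mom{\varphi_{\lam,y}(H)g(H)^2}^2\,\frac{d\lam}y\le C_{\varphi,\delta}\,(1+\sM_q(T)).
\]
\end{lemma}
\begin{proof}
Let $A=W_{t+s}$ and $A'=W_{-s}$, so that $AA'=e^{-itH}g(H)^2$. By (H2), $(A^{\le n}A'^{\le n})^{>n+1}=0$. Also
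\[
AA'-A^{\le n}A'^{\le n}=A^{>n}A'+A^{\le n}A'^{>n}.
\]
The commutator of $A'$ with $1_{\Omega_M}$ has Hilbert--Schmidt norm bounded in $M$, so $\|A^{>n}A'\|_2\le\|A^{>n}\|_2$. Therefore
\[
\|(AA')^{>n+1}\|_2\le\|A^{>n}\|_2+a\|A'^{>n}\|_2 .
\]
Sum over $n$ and average over $|s|\le T/2$ to obtain
\[
\mom{e^{-itH}g(H)^2}^2\le C(1+\sM_q(T))\qquad(|t|\le T/2).
\]
In Lemma~\ref{planch} this controls the range $|s|\le T^\delta/2$. The remaining range contributes $O(1)$. Indeed, $\hat\varphi$ decays exponentially, while $\mom{e^{-itH}g(H)^2}$ grows at most polynomially in $t$, by \eqref{interp} and Lemma~\ref{comm} or by \eqref{speed}.
\end{proof}

\section{General hierarchies and the main results}

\begin{theorem}\label{main}
Assume \textup{(H1)--(H4)} and let $0<q<1$. Let $I$ and $I'$ be compact intervals such that $g=1$ near $I$ and $g$ is supported in the interior of $I'$. For every $\delta>0$ there is $C$ such that, for all $T\ge1$,
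\begin{align}
\sM_q(T)&\le C\,\big(1+Z_q(1/T;I')\big),\label{upper}\\
Z_q(1/T;I)&\le C\,T^\delta\,\big(1+\sM_q(T)\big).\label{lower}
\end{align}
\end{theorem}

The lower bound \eqref{lower} rests on a statement about a single energy window. Fix an odd integer $p\ge3$ with $p(1-q)\ge1$, and let
\[
u(x)=\frac{x+x^p-i}{x+x^p+i}.
\]
This function maps $\mathbb R$ homeomorphically onto the unit circle with $1$ removed, and $|u(x)-1|\asymp(1+|x|)^{-p}$. For $\lam$ in a fixed compact interval and $0<y\le1$ define
\[
U=u_{\lam,y}(H),\qquad m=\|U-1\|_2^2=\int|u_{\lam,y}-1|^2\,d\nu .
\]
The operator $U$ is unitary, and $m$ is a smoothed mass of the window $[\lam-y,\lam+y]$. Since $m$ is positive and bounded above, we can choose $j\ge0$ with
\[
v_jm\asymp1 .
\]
Thus a $j$-cell holds about one state of the window.

Fix $\chi\in C_c^\infty(-2,2)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. Given an integer $K\ge4$, we subdivide the window by the functions
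\[
\chi_h=\chi_{\lam+hy/K,\;y/K},\qquad h=-K,\dots,K .
\]
They are supported in $[\lam-3y,\lam+3y]$, so $\chi_h\le C|u_{\lam,y}-1|$. Until the end of the proof of the next proposition, $C$ denotes constants that do not depend on $K$, $\lam$ or $y$.

\begin{proposition}\label{key}
There is a constant $C_0$ with the following property. For every $K$ there are $k_0$ and $\eta>0$, independent of $\lam$ and $y$, such that
\begin{equation}\label{quiet}
\sum_{|k|\le k_0}\|(U^k)^{>j}\|_2^2\le\eta m
\end{equation}
implies
\begin{equation}\label{atomic}
\sum_{|h|\le K}\Big(\int\chi_h^2\,d\nu\Big)^{1-q}\le C_0\,m^{1-q}.
\end{equation}
\end{proposition}

The point is that $C_0$ does not depend on $K$. We need some preparation and two lemmas.

Each type has density at least $1/a$. Hence, if $\sum_k\|A_k\|_2^2\le b$ for finitely many operators $A_k$ and some $b>0$, then
\begin{equation}\label{select}
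\text{each type of $n$-cells contains a cell $Q$ with }\sum_k\|A_k1_Q\|_\HS^2\le2a^2v_nb .
\end{equation}
Apply this to $U-1$ and use \eqref{same} and Lemma~\ref{comm}. We obtain
\begin{equation}\label{few}
\|(U-1)1_B\|_\HS\le C\qquad\text{for every $j$-cell $B$.}
\end{equation}
For a union $Q$ of $j$-cells put
\[
\tau_Q(h)=\|\chi_h(H)1_Q\|_\HS^2 .
\]
This is additive in $Q$, and $\tau_B(h)\le C$ for every $j$-cell $B$ by \eqref{few}.

Let $0<\eps<1$. In the variable $\zeta=u_{\lam,y}(x)$, the function $\chi_h/(\zeta-1)$ is continuous on the circle and does not depend on $\lam$ or $y$. So there are trigonometric polynomials $\pi_h$ with $|\chi_h-\pi_h(\zeta)|\le\eps|\zeta-1|$. Let $k_0$ bound their degrees. By \eqref{few},
\begin{equation}\label{approx}
\|(\chi_h(H)-\pi_h(U))1_B\|_\HS\le C\eps\qquad\text{for every $j$-cell $B$.}
\end{equation}
Call a cell $Q$ of level at least $j$ \emph{good} if
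\[
\sum_{|k|\le k_0}\|(U^k)^{>j}1_Q\|_\HS^2\le\eta_1^2 ,
\]
where $\eta_1>0$ is sufficiently small in terms of $\eps$ and the polynomials $\pi_h$. Subcells of a good cell, down to level $j$, are good. A good $j$-cell $B$ satisfies
\begin{equation}\label{band}
\|1_{\widetilde B^c}U^k1_B\|_\HS\le\eta_1\qquad(|k|\le k_0).
\end{equation}

\begin{lemma}\label{atoms}
If $B$ is a good $j$-cell, then $\tau_B(h)\le C\eps$ for all but at most $C$ values of $h$.
\end{lemma}
\begin{proof}
By \eqref{approx} and \eqref{band}, $\|1_{\widetilde B^c}\chi_h(H)1_B\|_\HS\le C'\eps$. Suppose that $\tau_B(h)>4(C'\eps)^2$. Then some vector $e$ of an orthonormal basis of $L^2(B)$ satisfies $\|1_{\widetilde B^c}\chi_h(H)e\|<\frac12\|\chi_h(H)e\|$. Normalizing $\chi_h(H)e$ gives a unit vector $\psi_h$ with $\|1_{\widetilde B}\psi_h\|^2\ge3/4$.

For $h$ in one residue class modulo $4$ the $\psi_h$ are orthogonal. They lie in the range of the spectral projection $\Pi$ of $H$ onto $[\lam-3y,\lam+3y]$. So their number is at most
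\[
\tfrac43\|\Pi1_{\widetilde B}\|_\HS^2\le C\|(U-1)1_{\widetilde B}\|_\HS^2\le C.\qedhere
\]
\end{proof}

\begin{lemma}\label{rigid}
Let $Q,Q'$ be good cells of the same type. For a $j$-cell $B\subset Q$ let $B'\subset Q'$ be its image. For all but at most $C$ cells $B$,
\[
\tau_{B'}(h)\le\tau_B(h)+C\eps\qquad\text{for every $h$.}
\]
\end{lemma}
\begin{proof}
Let $J$ map $Q$ to $Q'$ and put $E=UJ-JU$. By Lemma~\ref{comm} the rank of $E$ is at most $d=ap$. Apply \eqref{band} to $B$ and to $B'$. Since $J$ preserves neighbors, the operator $E1_B$ differs by at most $2\eta_1$ in norm from its restriction $1_{\widetilde{B'}}E1_B$.

Call $B$ \emph{sensitive} if $\|E1_B\|>L\eta_1$, where $L=2+2\sqrt{d+1}$. Suppose that $B_0,\dots,B_d$ are sensitive and that the sets $\widetilde{B_l'}$ are disjoint. Choose unit vectors $e_l\in L^2(B_l)$ with
\[
Ee_l=\psi_l+\rho_l,\qquad\|\psi_l\|>(L-2)\eta_1,\qquad\|\rho_l\|\le2\eta_1,
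\]
where $\psi_l$ is supported in $\widetilde{B_l'}$. The rank bound gives a relation $\sum b_lEe_l=0$ with $\sum|b_l|^2=1$. The $\psi_l$ are orthogonal, so
\[
(L-2)\eta_1<\Big\|\sum b_l\psi_l\Big\|=\Big\|\sum b_l\rho_l\Big\|\le2\eta_1\sqrt{d+1},
\]
which is impossible. Each set $\widetilde{B'}$ meets at most $a^2$ sets of this form, itself included. Hence there are at most $da^2$ sensitive cells.

Discard the cells $B$ that have a sensitive neighbor or a neighbor outside $Q$. By (H2) there are at most $da^3+a$ of them. For any other $B$ we have $\|E1_{\widetilde B}\|_\HS\le\sqrt d\,aL\eta_1$. By \eqref{band} this gives
\[
\|EU^l1_B\|_\HS\le C\eta_1\qquad(|l|\le k_0).
\]
The operator $U^kJ-JU^k$ is a sum of $|k|$ terms $\pm U^{l'}EU^l$ with $|l|\le|k|$. So for $\eta_1$ small we have $\|(\pi_h(U)J-J\pi_h(U))1_B\|_\HS\le\eps$, and
\[
\|\pi_h(U)1_{B'}\|_\HS=\|\pi_h(U)J1_B\|_\HS\le\|\pi_h(U)1_B\|_\HS+\eps .
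\]
The lemma follows from \eqref{approx} and the bound $\tau_B(h)\le C$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Given $K$, choose $S$ with $K2^{-S(1-q)}\le1$. We choose $\eps$ below, in terms of $S$ only. This determines $k_0$ and $\eta_1$. If $\eta$ is small enough, then \eqref{quiet} and \eqref{select} provide a good cell of each type on each level $j,\dots,j+S$. Call these cells \emph{representatives}. There are at most $a$ on each level.

A cell on these levels contains at most $a^{S+2}$ $j$-cells. Let $\eps_0=C_2a^{S+2}\eps$ with a suitable constant $C_2$. Let $Q'$ be a good cell on one of these levels, and $Q$ the representative of its type. We claim that
\begin{equation}\label{step}
\tau_{Q'}(h)\le\tau_Q(h)+\eps_0\qquad\text{for all but at most $C$ values of $h$.}
\end{equation}
To see this, write $\tau_{Q'}$ as the sum of the $\tau_{B'}$. Apply Lemma~\ref{atoms} to the images of the at most $C$ exceptional cells of Lemma~\ref{rigid}, and apply Lemma~\ref{rigid} to the rest.

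Put $\theta_s=(2a^3)^s\eps_0$ and choose $\eps$ so that $\theta_S\le1$. Let $s(h)$ be the least $s\le S$ for which some representative $Q$ of level $j+s$ has $\tau_Q(h)>\theta_s$. Put $s(h)=S+1$ if there is no such $s$. We show that
\begin{equation}\label{count}
\#\{h:s(h)=s\}\le C\quad(s\le S),\qquad\qquad\int\chi_h^2\,d\nu\le C\,2^{-s(h)}m .
\end{equation}

For $s=0$ the first bound is Lemma~\ref{atoms}. Suppose that $s(h)=s$ with $1\le s\le S$. A representative of level $j+s$ has at most $a^3$ children. So one of these children $Q'$, for some representative, has $\tau_{Q'}(h)>2\theta_{s-1}\ge\theta_{s-1}+\eps_0$. The representative $Q$ of the type of $Q'$ has $\tau_Q(h)\le\theta_{s-1}$. Thus $h$ is an exceptional value in \eqref{step} for one of at most $a^4$ cells $Q'$.

The second bound is clear when $s(h)=0$. If $s(h)=s\ge1$, every representative of level $j+s-1$ has $\tau_Q(h)\le1$. Since $D(\chi_h)\le C_\chi$, inequality \eqref{same} gives $\tau_Q(h)\le C$ for \emph{every} cell of that level. Hence $\int\chi_h^2d\nu\le C/v_{j+s-1}\le C2^{-s}m$.

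By \eqref{count}, the left side of \eqref{atomic} is at most
\[
Cm^{1-q}\Big(\sum_{s\ge0}2^{-s(1-q)}+K2^{-S(1-q)}\Big)\le C_0m^{1-q}.\qedhere
\]
\end{proof}

If \eqref{quiet} fails, then $v_jm\asymp1$ gives
\begin{equation}\label{loud}
m^{1-q}\le C_K\sum_{|k|\le k_0}\mom{U^k-1}^2 .
\end{equation}
This implication is valid for every exponent $q>0$ in \eqref{loud}.

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $T$ is large. Choose $c>0$ such that $|\hat\chi|$ is bounded below on $[-c,c]$, and put $y=c/T$. By Lemma~\ref{planch},
\[
\sM_q(T)\le C+C\int\mom{\chi_{\lam,y}(H)g(H)}^2\,\frac{d\lam}y .
\]
The integrand vanishes unless $\lam$ is within $2y$ of the support of $g$. By Lemma~\ref{comm} and \eqref{interp} it is at most $C\nu([\lam-2y,\lam+2y])^{1-q}$. This proves \eqref{upper}.

For the lower bound, let $I(y)$ and $I^-(y)$ be the neighborhoods of $I$ of radii $\sqrt y$ and $\sqrt y/2$. Write $Z(y)=Z_q(y;I(y))$. Fix $y_0\le1/16$ such that $g=1$ near the closure of $I(y_0)$, and let $y\le y_0$.

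The left side of \eqref{atomic} is always at most $CKm^{1-q}$. Combining the two cases \eqref{atomic} and \eqref{loud}, we have for every $\lam\in I(y_0)$
\begin{equation}\label{both}
\sum_{|h|\le K}\Big(\int\chi_h^2\,d\nu\Big)^{1-q}\le C_0m^{1-q}+C_K\sum_{|k|\le k_0}\mom{U^k-1}^2 .
\end{equation}
Integrate this over $\lam\in I^-(y)$ with respect to $d\lam/y$. We treat the three terms in turn.

Each point of $I^-(y)$ lies in at least $K$ of the translates $I^-(y)+hy/K$, and $I(y/K)\subset I^-(y)$. So the integral of the left side is at least $Z(y/K)$.

The decay of $u-1$ gives
\[
m\le Cy^p+C\sum_{|l|\le y^{-1/2}/4}(1+|l|)^{-2p}\,\nu\big([\lam+(2l-1)y,\lam+(2l+1)y]\big).
\]
Since $p(1-q)\ge1$, the integral of $C_0m^{1-q}$ is at most $C_1(1+Z(y))$. Here $C_1\ge2$ does not depend on $K$.

In the last term split $U^k-1$ into its products with $g(H)^2$ and with $1-g(H)^2$. The second product is a function $\varphi(H)$ with $\|\varphi(H)\|_2^2\le C_ky^{2p}$ and $D(\varphi)\le C_k$. By \eqref{interp} it contributes $O(1)$ to the integral. Lemma~\ref{time} applies to the first product. Altogether, for $T^{\delta-1}\le y\le y_0$,
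\[
Z(y/K)\le C_1Z(y)+C_{K,\delta}\,(1+\sM_q(T)).
\]

Choose $K$ so large that $C_1\le K^\delta$. Iterate from $y_0$ down to the smallest $y=y_0K^{-n}$ with $y\ge T^{\delta-1}$. We obtain $Z(y)\le CT^\delta(1+\sM_q(T))$. Finally $Z_q(1/T;I)\le yT\,Z(y)\le KT^\delta Z(y)$. As $\delta$ is arbitrary, \eqref{lower} follows.
\end{proof}

\section{Self-similar examples}\label{sec-ss}

For a Laplacian on a blow-up, self-similarity removes the dependence on the energy cutoff.

\begin{theorem}\label{thm-c}
In Example~\ref{ex-c} let $g=1$ near $[-1,1]$. Then, for $0<q<1$,
\[
\sM_q(T)=T^{o(1)}Z_q(1/T;[-1,1])\qquad(T\to\infty).
\]
\end{theorem}
\begin{proof}
A boundary condition changes the resolvent by bounded rank. So, as in Lemma~\ref{comm}, $\nu$ is the limit of $N^{-n}$ times the Dirichlet eigenvalue counting measure of an $n$-cell. Passing from level $n$ to level $n+1$ divides the eigenvalues by $\gamma=N/r$. Hence $\nu(\gamma Y)=N\nu(Y)$, and $Z_q(\gamma\eps;\gamma I)=N^{1-q}Z_q(\eps;I)$. It follows that $Z_q(\eps;I')\le CZ_q(\eps;[-1,1])$ for every compact $I'$. Both sides of the asserted formula are bounded below, so Theorem~\ref{main} applies.
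\end{proof}

Let $\mathcal N(\eps)$ be the least number of intervals of length $\eps$ that cover the spectrum $\sigma(H)$.

\begin{theorem}\label{thm-d}
On every self-similar lattice of Example~\ref{ex-d},
\[
\sM_q(T)=T^{o(1)}Z_q(1/T;\mathbb R)\quad(0<q<1),\qquad\qquad\sM_1(T)=T^{o(1)}\mathcal N(1/T).
\]
In particular, the upper and lower growth exponents of $\sM_1$ are the upper and lower box dimensions of $\sigma(H)$.
\end{theorem}
\begin{proof}
The first formula is Theorem~\ref{main}, with $\sigma(H)$ in the interior of $I$. For the second we show that, for some $\kappa'$,
\begin{equation}\label{poly}
\nu([\lam-\eps,\lam+\eps])\ge c\,\eps^{\kappa'}\qquad(\lam\in\sigma(H),\ 0<\eps<1).
\end{equation}
We may assume $H\ne0$. Let $k=\lceil\eps^{-3}\rceil$ and $f(x)=\big(1-(x-\lam)^2/(4\|H\|^2)\big)^k$. Then $\|f(H)\|=1$ and $f(H)$ has range at most $2k$. Balls have polynomial volume, so some matrix entry of $f(H)$ is at least a fixed negative power of $k$ in absolute value.

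Distinct boundary vertices of an $n$-cell are at distance at least $2^n$. If $2^n>8k$, that entry is therefore determined by the type of an $n$-cell and a position in it. So it recurs with density at least $c/v_n$, and $\int f^2d\nu$ is at least a negative power of $k$. On the part of the spectrum outside $[\lam-\eps,\lam+\eps]$ we have $f\le e^{-c/\eps}$. This proves \eqref{poly}.

By \eqref{poly}, $c\,\eps^{\kappa'(1-q)}\mathcal N(\eps)\le Z_q(\eps;\mathbb R)\le C\mathcal N(\eps)$. By \eqref{speed}, $\sM_q(T)\le\sM_1(T)\le CT^{\kappa(1-q)}\sM_q(T)$. Now let $q\to1$.
\end{proof}

Thus the mean volume $\sM_1$ of a self-similar lattice can remain bounded only if the spectrum has box dimension zero. This is so even when there is a basis of finitely supported eigenfunctions.

\section{The Sierpi\'nski gasket}\label{sec-sg}

Let $X$ be the $4$-regular Sierpi\'nski gasket lattice and $H=4-\text{(adjacency matrix)}$. Let $R(z)=z(5-z)$, with iterates $R^n$. We use two consequences of spectral decimation \cite{FS,Te,MT}. First,
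\begin{equation}\label{dos}
\nu=\tfrac13\delta_6+\sum_{n\ge0}3^{-n-2}\sum_{R^n(\lam)\in\{3,5\}}\delta_\lam ,
\end{equation}
and $\sigma(H)$ is the support of $\nu$. Second, let $V_n$ be the set of corners of the triangles of side $2^n$, and $H_n$ the Laplacian of the gasket graph that they form. For nonreal $z$, the compression of $(H-z)^{-1}$ to $V_n$ is a scalar multiple of $(H_n-R^n(z))^{-1}$.

The set $R^{-1}[0,5]$ consists of two intervals $I_0\ni0$ and $I_1\ni5$. For a word $w\in\{0,1\}^n$ let $I_w$ be the component of $R^{-n}[0,5]$ with itinerary $w$. Let $\lam_w\in I_w$ be the point with $R^n(\lam_w)=3$. The inverse branches of $R^n$ are univalent on the disc $|z-\frac52|<\frac{15}4$, so they have bounded distortion on smaller concentric discs. The pressure
\[
\sP(s)=\lim_{n\to\infty}\frac1n\log\sum_{|w|=n}|I_w|^s
\]
is a decreasing bijection of $\mathbb R$, with $\sP(0)=\log2$.

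\begin{theorem}\label{thm-sg}
For $\alpha>0$ let $\beta(\alpha)$ be the solution of $\sP(\beta)=\log3-\alpha\log2$. The mean of
\[
\sum_{x'}(1+|x-x'|)^\alpha\,|e^{-itH}(x',x)|^2
\]
over $x$ and over $|t|\le T$ equals $T^{\max(\beta(\alpha),0)+o(1)}$.
\end{theorem}

The exponent is positive exactly when $\alpha>\log3/\log2-1$. At $\alpha=\log3/\log2$ it is the dimension of the Julia set of $R$, about $0.55$. Evaluating $\sP$ from the periodic orbits of period at most three gives $\beta(2)\approx0.78$. The corresponding exponent of the random walk is $2\log2/\log5\approx0.86$. These numerical values are not used below.

Put $q=\alpha\log2/\log3$. Then the mean in the theorem is comparable to $\sM_q(T)$, and $\sP(\beta)=(1-q)\log3$. Let $\mathcal W_\eps$ be the set of minimal words with $|I_w|\le\eps$. These intervals have length $\asymp\eps$ and partition the Julia set. The Gibbs measure \cite{Bo} gives $I_w$ a mass $\asymp3^{(q-1)|w|}|I_w|^\beta$. Hence
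\begin{equation}\label{words}
\sum_{w\in\mathcal W_\eps}3^{(q-1)|w|}\asymp\eps^{-\beta},\qquad
\sum_{|I_w|\ge\eps}3^{(q-1)|w|}\le\eps^{-\max(\beta,0)-o(1)} .
\end{equation}

\begin{lemma}\label{sg-low}
$\sM_q(T)\ge T^{\beta-o(1)}$.
\end{lemma}
\begin{proof}
Fix a small $\delta>0$. For small $\eps$ let $s=\lceil\delta\log(1/\eps)\rceil$ and $y=3^{-s}\eps$. Words in $\mathcal W_\eps$ have length at most $C\log(1/\eps)$. So we can fix $p$, depending only on $\delta$, with $2ps\ge|w|+s$ for all of them. We use Proposition~\ref{key} with this $p$ and with exponent $1/2$.

Let $w\in\mathcal W_\eps$ and $n=|w|$. Let $x_w\in I_w$ be the point that $R^n$ maps to the fixed point $4$, and let $|\lam-x_w|\le y/2$. Since $R'(4)=-3$, the interval $I_{w1^l}$ has length $\asymp3^{-l}\eps$, and $x_w$ is at a comparable distance from its complement.

For $l\ge1$ we have $\nu(I_{w1^l})\le C3^{-n-l}$. Indeed, if a word $w'$ ends in $1$, every atom of \eqref{dos} in $I_{w'}$ has level at least $|w'|-1$. Therefore
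\[
m\le C3^{-2ps}+C\sum_{l=1}^s3^{-n-l}\,3^{-2p(s-l)}\le C3^{-n-s}.
\]

For a fixed $l_0$, the interval $I_{w1^{s+l_0}}$ lies in $[\lam-y,\lam+y]$. In particular $m\asymp3^{-n-s}$. For each $l$, this interval contains $2^l$ atoms $\lam_{w'}$ with $|w'|=n+s+l_0+l$, at mutual distances at least $c5^{-l}y$. If $K\ge C5^l$, it follows that
\[
\sum_h\Big(\int\chi_h^2\,d\nu\Big)^{1/2}\ge c\,2^l\,3^{-(n+s+l)/2}\ge c\,(2/\sqrt3)^l\,m^{1/2}.
\]
Fix $l$ so large that this exceeds $C_0m^{1/2}$, and then fix $K$. Now \eqref{atomic} fails, so \eqref{quiet} fails, and \eqref{loud} holds with our exponent $q$.

The intervals $|\lam-x_w|\le y/2$ are disjoint when $\eps$ is small. Integrate \eqref{loud} over them, and use \eqref{words} and Lemma~\ref{time} with $T^{\delta-1}=y$. This gives
\[
3^{(q-1)s}\eps^{-\beta}\le C\,\sM_q(T).
\]
Let $\eps\to0$ and then $\delta\to0$.
\end{proof}

\begin{lemma}\label{sg-up}
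$\sM_q(T)\le C(\log T)^C\sum_{|I_w|\ge c/T}3^{(q-1)|w|}$ for large $T$.
\end{lemma}
\begin{proof}
Let $y=1/T$. Suppose first that $q<1$. Apart from the atom at $6$, split \eqref{dos} into pieces as follows. For each $w$ with $|I_w|>y$ take the two atoms of level $|w|$ in $I_w$. For each $w\in\mathcal W_y$ take all atoms of level at least $|w|$ in $I_w$. Each piece has mass at most $C3^{-|w|}$ and is covered by two intervals of length $y$. Since $Z_q$ is subadditive in $\nu$, the claim follows from \eqref{upper}.

Now let $q\ge1$. Put $z=\lam+iy$, $G=(H-z)^{-1}$ and $\rho=y/\operatorname{dist}(z,\sigma(H))$. The moments are even in $t$ because $H$ is real. So Lemma~\ref{planch} with $\varphi(x)=1/(x-i)$ gives
\[
\sM_q(T)\le C+C\int\mom{yG}^2\,\frac{d\lam}y .
\]
The range $|\lam|\ge12$ contributes $O(1)$, by the Neumann series. In the remaining range we use two estimates:
\begin{equation}\label{two}
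\|(yG)^{>n}\|_2^2\le C\rho^23^{-n},\qquad\qquad
\|G^{>n}\|\le\frac{C}{y^3|R^n(z)|}\quad\text{if }|R^n(z)|\ge12 .
\end{equation}
The first follows from (H3) and \eqref{far}.

For the second, let $G_n$ be the compression of $G$ to $V_n$, and $G^D$ the resolvent with Dirichlet conditions on $V_n$. The Schur complement formula reads $G=G^D+\Psi G_n\Psi'$, where $\|\Psi\|,\|\Psi'\|\le C/y$. The column of $\Psi$ and the row of $\Psi'$ indexed by a corner are supported in the two triangles at that corner. We have $G_n=b\,(1-H_n/R^n(z))^{-1}$ for a scalar $b$, and $\|G_n\|\le1/y$. Since $\|H_n\|\le6$, it follows that $\|G_n-b\|\le C/(y|R^n(z)|)$. Neither $G^D$ nor $b\Psi\Psi'$ connects disjoint triangles. This proves \eqref{two}.

Let $\mathcal D$ be the disc $|z-\frac52|<3$, so that $R^{-1}\mathcal D\subset\mathcal D$. Let $n(z)$ be the largest $n$ with $R^n(z)\in\mathcal D$, or $0$ if there is none. In the coordinate $\xi=z-\frac52$ the map is $\xi\mapsto\frac{15}4-\xi^2$. Hence $|R^{n(z)+l}(z)|\ge\max(12,e^{c2^l})$ for $l\ge3$. Also $n(z)\le C\log T$.

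Use the first estimate in \eqref{two} for $n\le n(z)+2\log_2\log T$ and the second for larger $n$. We obtain
\[
\mom{yG}^2\le C(\log T)^C\rho^2\,3^{(q-1)n(z)}+Cy .
\]
The points $z\notin\mathcal D$ contribute $O(1)$ to $\int\rho^2d\lam/y$.

If $z\in\mathcal D$, then $z$ lies in the component of $R^{-n(z)}\mathcal D$ that contains some $I_w$ with $|w|=n(z)$. That component has diameter at most $C|I_w|$, so $|I_w|\ge cy$. The concentric disc $\mathcal D'$ of radius $3.4$ omits $6$ and satisfies $R^{-1}\mathcal D'\subset\mathcal D'$. So $R^{|w|}$ maps the spectrum in the corresponding component of $R^{-|w|}\mathcal D'$ into $I_0\cup I_1\cup\{3\}$. The point $R^{|w|}(z)$ lies outside $R^{-1}\mathcal D$, hence at a definite distance from $I_0\cup I_1$. By bounded distortion,
\[
\operatorname{dist}(z,\sigma(H))\ge c\min(|I_w|,|z-\lam_w|).
\]
The values of $\lam$ that belong to one word $w$ therefore contribute at most $C(1+y/|I_w|)\le C$ to $\int\rho^2d\lam/y$. Summing over $w$ proves the lemma.
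\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-sg}]
Combine Lemmas~\ref{sg-low} and \ref{sg-up} with \eqref{words} and the bound $\sM_q\ge1$.
\end{proof}

\end{document}
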